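\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HN}{\mathcal{H}^N}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}

\title[Optimal covering volume for infranil fibrations]{The optimal covering volume for infranil fibrations of RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The almost flat manifold theorem and the fibration theorem are known for non-collapsed $\RCD(-(N-1),N)$ spaces with $(\rho,v)$-bounded covering geometry, where $\rho$ and $v$ are fixed constants. We determine how small $v$ may be.

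If the space is $\delta$-close to a smooth $k$-manifold and $v\ge C\delta\rho^{N-1}$, then it fibers over that manifold with infranilmanifold fibers and affine structure group. When the base is a point, we obtain a bi-H\"older homeomorphism to an infranilmanifold as soon as a unit ball in the universal cover has volume at least $C(N)$ times the diameter of the space.

The bound is optimal up to the constant for every $0\le k<N$. For $k\ge4$ it is optimal even among smooth manifolds with two-sided bounded Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ be an integer and let $(X,d,\HN)$ be a non-collapsed $\RCD(-(N-1),N)$ space. For $x\in X$ and $r>0$, lift $x$ to a point $\tilde x$ in the universal cover of $B_r(x)$ and set
\[
V(x,r)=\HN\big(B_{r/3}(\tilde x)\big).
\]
Following Rong, $X$ has \emph{$(\rho,v)$-bounded covering geometry} if $V(x,\rho)\ge v$ for every $x$. We say that a closed Riemannian manifold $K$ has \emph{bounded geometry} if $|\sec_K|\le1$ and $\mathrm{inj}_K\ge1$. A point is allowed.

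Under a two-sided sectional curvature bound, a manifold of small diameter is an infranilmanifold \cite{Gr,Ru}, and a manifold that collapses to a smooth base fibers over it with infranilmanifold fibers \cite{Fu,CFG}. Anderson \cite{An} showed that Ricci curvature bounds do not suffice for such fibrations. Bounded covering geometry restores both theorems. For manifolds this is due to Huang--Kong--Rong--Xu \cite{HKRX}, Huang \cite{Hu} and Rong \cite{Ro}.

\begin{theorem}[\cite{Hu,Ro}]\label{smoothfib}
Given $N,v,\rho$, there is $\epsilon(N,v,\rho)>0$ with the following property. Let $M$ be a closed $N$-manifold with $\mathrm{Ric}\ge-(N-1)$ and $(\rho,v)$-bounded covering geometry. Let $K$ have bounded geometry and $d_{GH}(M,K)<\delta<\epsilon(N,v,\rho)$. Then some $\Phi(\delta\,|\,N,v,\rho)$-GHA $M\to K$ is a smooth fiber bundle with infranilmanifold fibers and affine structure group.
\end{theorem}

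Here GHA stands for Gromov--Hausdorff approximation, and $\Phi(\delta\,|\,\cdots)\to0$ as $\delta\to0$ with the other parameters fixed. Building on work of Zamora and Zhu \cite{Za,ZZ}, Wang proved the two theorems for RCD spaces.

\begin{theorem}[{\cite[Theorem A]{W1}}]\label{WA}
Given $N,v$, there is $\epsilon(N,v)>0$ with the following property. Let $(X,d,\HN)$ be an $\RCD(-(N-1),N)$ space with $\diam X\le\delta\le\epsilon(N,v)$, and suppose that all unit balls in $\widetilde X$ have volume at least $v$. Then there is a homeomorphism $f$ from $X$ to an $N$-dimensional infranilmanifold $\mathcal N/\Gamma$, with a left-invariant metric on $\mathcal N$ and $[\Gamma:\Gamma\cap\mathcal N]\le C(N)$, such that
\begin{equation}\label{holder}
(1-\Phi)\,d(x,y)^{1+\Phi}\le d(f(x),f(y))\le(1+\Phi)\,d(x,y),
\end{equation}
where $\Phi=\Phi(\delta\,|\,N,v)$. If $X$ is a closed Riemannian manifold, $f$ is a diffeomorphism.
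\end{theorem}

\begin{theorem}[{\cite[Theorem B]{W1}}]\label{WB}
Fix $N,v,\rho$. Let compact $\RCD(-(N-1),N)$ spaces $(X_i,d_i,\HN)$ with $(\rho,v)$-bounded covering geometry converge to a closed Riemannian manifold $K$. For large $i$ there are $\epsilon_i$-GHAs $X_i\to K$, with $\epsilon_i\to0$, which are fiber bundles with infranilmanifold fibers and affine structure group.
\end{theorem}

Further fibration theorems have since been proved over tori \cite{HHWZ} and over singular bases \cite{W2}, under a Reifenberg condition on local covers of a fixed size. In all these results the local covers are uniformly non-collapsed, and no relation between $v$ and $\delta$ is given. The maximal rank hypotheses of \cite{NZ,ZZ} also lead to uniformly non-collapsed covers.

\medskip

We allow both $\rho$ and $v/\rho^N$ to tend to zero with $\delta$. Our first result is a gap theorem for the covering volume.

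\begin{thmA}
There are constants $C(N),\rho_0(N),v_0(N)>0$ with the following property. Let $(X,d,\HN)$ be a compact $\RCD(-(N-1),N)$ space, let $K$ be a $k$-manifold of bounded geometry, $0\le k\le N$, and let $d_{GH}(X,K)<\delta$. Suppose that for every $x\in X$ there is $\rho=\rho(x)\in(0,1]$ such that
\begin{equation}\label{hyp}
V(x,\rho)\ge C\,\delta\,\rho^{N-1}.
\end{equation}
Then $X$ has $(\rho_0,v_0)$-bounded covering geometry.
\end{thmA}

By Bishop's inequality, \eqref{hyp} with a large constant $C$ forces $\delta/\rho$ to be small. So no separate smallness assumption is needed, here or in the next theorem.

\begin{thmB}
Let $(X,d,\HN)$ be a compact $\RCD(-(N-1),N)$ space. In \textup{(1)} and \textup{(2)}, let $K$ and $\delta$ be as in Theorem A.
\begin{enumerate}
\item There is $C=C(N,K)$ such that, if \eqref{hyp} holds at every point, then some $\Phi(\delta\,|\,N,K)$-GHA $f:X\to K$ is a fiber bundle with infranilmanifold fibers and affine structure group.
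\item If $X$ is a closed Riemannian manifold, one can take $C=C(N)$ in \textup{(1)}, and $f$ can be chosen to be a smooth bundle and a $C(N)\delta$-GHA.
\item If $\HN(B_1(\tilde p))\ge C(N)\diam X$ for some $\tilde p\in\widetilde X$, then the conclusions of Theorem~\ref{WA} hold, with $\Phi=\Phi(\diam X\,|\,N)$ in \eqref{holder}.
\end{enumerate}
\end{thmB}

The linear dependence on $\delta$ cannot be improved.

\begin{thmC}
Let $0\le k<N$ and $K=\R^k/2\Z^k$. There is $c=c(N)>0$ such that for each $\delta\in(0,c)$ there is a compact $\RCD(-(N-1),N)$ space $(X,d,\HN)$ with $d_{GH}(X,K)<\delta$ and
\[
V(x,\rho)\ge c\,\delta\,\rho^{N-1}\qquad\text{for all }x\in X,\ \rho\in[\delta,1],
\]
which is not homeomorphic to a bundle over $K$ with infranilmanifold fibers. If $k\ge4$, then $X$ can be taken to be a closed Riemannian manifold with $|\mathrm{Ric}|\le N-1$. The same is true for $k=3$ if the lower bound on $V$ is divided by $|\log\delta|$.
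\end{thmC}

\begin{remark}
Thus, for small $v$, the best threshold in Theorem~\ref{WA} is comparable to $v$. For $N\ge5$, $\rho\le1$ and small $v/\rho^N$, the best threshold in Theorem~\ref{smoothfib} is comparable to $v\rho^{1-N}$. The implied constants depend only on $N$. For $k\le3$ our exactly linear examples have boundary, and we do not claim that \eqref{hyp} is optimal for such $k$ in the smaller class of spaces without boundary.
\end{remark}

\medskip

We now outline the proof of Theorem A. Take $\rho=1$, write $v=V(x,1)$, and choose a scale $s$ with $\delta\ll s\ll v$.

First we find one point in the cover of $B_1(x)$ whose $s$-ball has almost Euclidean volume. This uses only the lower Ricci bound. The argument passes to good points and raises the dimension of the limit, an idea taken from the rescaling theorem of Kapovitch and Wilking \cite{KW}. We add a packing estimate, so that only a bounded factor is lost at each step.

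Next we move this volume bound from the good point to $x$. This is the main step, and it crosses an unbounded number of scales. Since $K$ is smooth, $X$ has almost splitting maps at scale $r$ with error $(\delta/r+r)^{1/8}$. These errors are summable over dyadic $r\ge s$. We show that they control the change from scale to scale of the average of $y\mapsto\HN(B_s(\tilde y))$. Comparing small balls through integral Hessian bounds goes back to Colding--Naber \cite{CN} and Kapovitch--Wilking \cite{KW}, and to Deng \cite{De} for RCD spaces.

Finally we show that a lower bound for the covering volume at one scale improves itself at twice that scale. As in \cite{Hu,HHWZ,W1}, an almost splitting map is a fiber bundle, so loops in a fiber are not killed in a larger ball. As in \cite{ZZ}, Zamora's theorem on almost homogeneous spaces then excludes compact factors in the limit of the covers. Iteration reaches a scale depending only on $N$.

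\section{Preliminaries}

The letters $C$ and $c$ denote positive constants that depend only on $N$ and may change from line to line. Integrals are taken with respect to $\HN$. We write $d_y=d(y,\cdot)$, and $\omega_N$ is the volume of the unit ball of $\R^N$.

\subsection{Geometric theory of RCD spaces}\label{geom}

We freely use the Bishop and Bishop--Gromov inequalities, Laplacian comparison, the Poincar\'e inequality, and the weak $(1,1)$ estimate for the maximal function. We also use the splitting theorem \cite{Gi1}, the Bochner inequality with Hessian term \cite{Gi2}, the gradient estimate for harmonic functions \cite{Ji}, and cutoff functions with bounded gradient and Laplacian \cite{MN}. Every $\RCD(0,N)$ space has a point with a Euclidean tangent cone \cite{MN}. This cone has positive dimension unless the space is a point.

For a map $u=(u^1,\dots,u^k)$ let $Q_u=(\langle\nabla u^a,\nabla u^b\rangle)_{a,b}$. Let $(Y_i,p_i)$ be non-collapsed $\RCD(-\epsilon_i,N)$ spaces with $\epsilon_i\to0$. Harmonic maps $u_i:B_{T_i}(p_i)\to\R^k$, with $T_i\to\infty$ and $u_i(p_i)=0$, will be called \emph{asymptotically splitting} if $|\nabla u_i|\le C$ and
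\[
\fint_{B_T(p_i)}|Q_{u_i}-I|\to0\qquad\text{for each fixed }T.
\]
By the Bochner inequality, the averages of $|\Hess u_i|^2$ on these balls then tend to zero as well.

\begin{theorem}\label{facts}
Suppose that $(Y_i,p_i)$ as above converge to $(Y,p)$.
\begin{enumerate}
\item \textup{(\cite{DG})} If $\inf_i\HN(B_1(p_i))>0$, or if $Y=\R^N$, then $\HN(B_r(p_i))\to\HN(B_r(p))$ for every $r>0$.
\item \textup{(\cite{AH,BNS})} If $(Y,p)=(\R^k,0)$, there are asymptotically splitting maps that converge locally uniformly to the identity of $\R^k$.
\item \textup{(\cite{AH,ABS,BNS})} If $u_i$ are asymptotically splitting maps to $\R^k$, then $Y=\R^k\times Z$ in such a way that a subsequence of $u_i$ converges locally uniformly to the projection. Here $Z$ is a point or an $\RCD(0,N-k)$ space.
\item \textup{(Canonical Reifenberg theorem, \cite{CJN,HP,KM})} If $u_i$ are asymptotically splitting maps to $\R^N$, then for large $i$ the map $u_i$ is a homeomorphism from $B_1(p_i)$ onto an open subset of $\R^N$.
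\end{enumerate}
\end{theorem}

\begin{lemma}[\cite{CC,GT,De}]\label{segment}
Let $u$ be a Lipschitz harmonic function on a ball $B_{5s}(y)$, $s\le1$, in a non-collapsed $\RCD(-(N-1),N)$ space. Then
\begin{multline*}
\int_{B_{2s}(y)}\int_{B_{2s}(y)}\big|\langle\nabla d_z,\nabla u\rangle(z')+\langle\nabla d_{z'},\nabla u\rangle(z)\big|\,dz\,dz'\\
\le Cs\,\HN(B_{2s}(y))\int_{B_{4s}(y)}|\Hess u|.
\end{multline*}
\end{lemma}

Indeed, let $\gamma$ be the unit speed geodesic from $z$ to $z'$. The expression inside the absolute value is the difference of the values of $(u\circ\gamma)'$ at the two ends. For almost every pair it is bounded by $\int_\gamma|\Hess u|$. This is the second order differentiation formula of \cite{GT}, applied to Wasserstein geodesics that contract to $z$ or to $z'$; see \cite[Section 3]{De}. The lemma then follows from the segment inequality.

\subsection{Local covers}\label{covers}

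Connected open subsets $U$ of an RCD space $X$ have simply connected universal covers \cite{W0}. We give each connected cover $\pi:Y\to U$ the lifted length metric and measure. It is locally isomorphic to $X$, and $\overline B_r(\tilde y)$ is compact whenever $\overline B_r(\pi\tilde y)\subset U$. The results of Section~\ref{geom} are local in nature, and as in \cite{W1,W2} we apply them inside such compact balls. Whenever we take a limit of covers, the radius of the compact ball about the base point tends to infinity, and the limit is a complete $\RCD(0,N)$ space.

If $B_r(x)\subset U$, the universal cover of $B_r(x)$ maps to $Y$ by a local isometry. This map sends the ball of radius $r/3$ about a lift of $x$ onto the corresponding ball in $Y$. Hence
\begin{equation}\label{mono}
V(x,r)\ge\HN\big(B^Y_{r/3}(\tilde x)\big).
\end{equation}
We use the scale-invariant quantities
\[
w(x,r)=\frac{V(x,r)}{\omega_N(r/3)^N},\qquad w_X(r)=\inf_{x\in X}w(x,r).
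\]

\begin{lemma}[Covering lemma, \cite{KW}]\label{covering}
Let $X$ be a non-collapsed $\RCD(-(N-1),N)$ space and let $\pi:Y\to U\subset X$ be a regular cover. If $r\le1$, $B_{10r}(y)\subset U$ and $f\ge0$, then
\[
C^{-1}\fint_{B_{r/3}(y)}f\le\fint_{B_r(\tilde y)}f\circ\pi\le C\fint_{B_r(y)}f.
\]
\end{lemma}

\begin{lemma}\label{limitcover}
Let non-collapsed $\RCD(-\epsilon_i,N)$ spaces $(X_i,x_i)$, $\epsilon_i\to0$, converge to $(\R^k,0)$, and let $u_i$ be as in Theorem~\ref{facts}(2). Let $\pi_i:Y_i\to U_i$ be connected regular covers with deck groups $\Gamma_i$, where $U_i\supset B_{L_i}(x_i)$ and $L_i\to\infty$. After passing to a subsequence,
\[
(Y_i,\tilde x_i)\to\R^k\times Z,\qquad Z=\R^j\times Z_0,
\]
where $Z_0$ is compact and homogeneous. The maps $u_i\circ\pi_i$ converge to the projection onto $\R^k$, and the orbits $\Gamma_i\tilde x_i$ converge to $\{0\}\times Z$.
\end{lemma}

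\begin{proof}
By Lemma~\ref{covering}, the maps $u_i\circ\pi_i$ are asymptotically splitting. Theorem~\ref{facts}(3) gives the product $\R^k\times Z$. We have $d(\tilde y,\Gamma_i\tilde x_i)=d(\pi_i\tilde y,x_i)$ on bounded sets, and $|u_i|-d_{x_i}\to0$ locally uniformly. So the orbits converge to $\{0\}\times Z$, and limits of deck transformations act transitively on this set.

Write $Z=\R^j\times Z_0$, where $Z_0$ contains no line. Isometries of $Z$ preserve this splitting, so $Z_0$ is homogeneous. A noncompact homogeneous proper geodesic space contains a line. Hence $Z_0$ is compact.
\end{proof}

\subsection{Almost homogeneous spaces and topological submersions}

\begin{theorem}[{\cite[Theorem 1.5 and Remark 1.6]{Za}}]\label{zamora}
Let $P_i$ be pointed proper geodesic spaces with discrete groups of isometries $\Gamma_i$ such that $\diam(P_i/\Gamma_i)\to0$. Suppose that $P_i$ converge to a space $Z$ of finite topological dimension. Then $Z$ is a nilpotent Lie group with an invariant metric, and $\pi_1(Z)$ is a subgroup of a quotient of $\pi_1(P_i)$ for large $i$.
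\end{theorem}

In particular, $Z$ is contractible if the $P_i$ are simply connected. We also use the theorem of Montgomery and Zippin that a homogeneous proper geodesic space of finite topological dimension is a manifold; see \cite[Theorem 1.7]{Za}.

A continuous map $u$ to $\R^k$ is a \emph{topological submersion} at $y$ if it gives the first $k$ coordinates of a homeomorphism from a neighborhood of $y$ onto an open subset of $\R^N$.

\begin{theorem}[{\cite[Section 6]{Si}}]\label{sieb}
A proper map to an open ball of $\R^k$ which is a topological submersion at every point is a locally trivial fiber bundle.
\end{theorem}

\section{Constructing almost splitting maps with summable errors}

In this section and the next, $X$ is a non-collapsed $\RCD(-(N-1),N)$ space, $K$ is a $k$-manifold of bounded geometry, and $d_{GH}(X,K)<\delta$. The following lemma is the construction of Cheeger and Colding \cite{CC}. We give the proof because we need a power rate. The value of the exponent plays no role.

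\begin{lemma}\label{split}
There is $\eta_0(N)>0$ with the following property. If $y\in X$ and $\eta:=\delta/r+r\le\eta_0$, there is a harmonic map $u:B_{10r}(y)\to\R^k$ with $|\nabla u|\le C$ such that
\[
\fint_{B_{10r}(y)}\Big(r^{-1}\big||u|-d_y\big|+|Q_u-I|+r|\Hess u|\Big)\le C\eta^{1/8},
\]
and $\big||u|-d_y\big|\le r/10$ on $B_{4r}(y)$.
\end{lemma}

\begin{proof}
If $k=0$, then $d_y\le2\delta$ and there is nothing to prove. Let $k\ge1$ and put $\epsilon=\eta^{1/2}$. Compose a Borel $C\delta$-GHA $X\to K$ with normal coordinates at the image of $y$. For $t=2r/\epsilon\le2\epsilon$ this gives a $C(\delta+t^3)$-GHA $\xi$ from $B_t(y)$ to the Euclidean $t$-ball, with $\xi(y)=0$. Note that $\delta+t^3\le C\epsilon r$. Now multiply distances by $1/r$, and write $B_T=B_T(y)$. Then $\xi$ is a $C\epsilon$-GHA on $B_{2/\epsilon}$, and the lower curvature bound is at least $-(N-1)\epsilon^4$.

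For a unit vector $e\in\R^k$, choose $q_\pm$ with $|\xi(q_\pm)\pm e/\epsilon|\le C\epsilon$, and set $b_\pm=d_{q_\pm}-1/\epsilon$. On $B_{40}$ we have
\[
|b_\pm\mp e\cdot\xi|\le C\epsilon,\qquad\Delta b_\pm\le C\epsilon,
\]
the second inequality holding in the sense of measures. Let $\chi$ be a cutoff function supported in $B_{40}$ and equal to $1$ on $B_{20}$. Then
\[
\int\chi\,d\Delta(b_++b_-)=\int(b_++b_-)\Delta\chi\ge-C\epsilon\HN(B_{20}).
\]
Together with the upper bounds for $\Delta b_\pm$, this gives $|\Delta b_+|(B_{20})\le C\epsilon\HN(B_{20})$.

Let $u^e$ be the harmonic function on $B_{20}$ with $u^e-b_+\in H^{1,2}_0(B_{20})$. The maximum principle gives $|u^e|\le C$, so $|\nabla u^e|\le C$ on $B_{15}$. Moreover,
\[
\int_{B_{20}}|\nabla(u^e-b_+)|^2=-\int_{B_{20}}\langle\nabla b_+,\nabla(u^e-b_+)\rangle\le C|\Delta b_+|(B_{20}).
\]
We have $|\nabla b_+|=1$ almost everywhere. The Poincar\'e inequality holds in $H^{1,2}_0(B_{20})$ with a constant $C$, since $q_\pm\notin B_{40}$. Therefore
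\begin{equation}\label{ue}
\fint_{B_{20}}|u^e-e\cdot\xi|^2\le C\epsilon,\qquad\fint_{B_{15}}\big||\nabla u^e|^2-1\big|\le C\epsilon^{1/2}.
\end{equation}

Put $u^a=u^{e_a}$ for the standard basis vectors $e_a$. For $a\ne b$ let $e=(e_a+e_b)/\sqrt2$. By \eqref{ue}, the harmonic function $u^e-(u^a+u^b)/\sqrt2$ has mean square at most $C\epsilon$ on $B_{20}$. By the Caccioppoli inequality, so has its gradient on $B_{15}$. Polarization and \eqref{ue} now give $\fint_{B_{15}}|Q_u-I|\le C\epsilon^{1/2}$. Testing the Bochner inequality with a cutoff function, we get
\[
\fint_{B_{10}}|\Hess u^a|^2\le C\fint_{B_{15}}\big||\nabla u^a|^2-1\big|+C\epsilon^4\le C\epsilon^{1/2}.
\]
Since $\big||\xi|-d_y\big|\le C\epsilon$ and $\epsilon^{1/4}=\eta^{1/8}$, the integral estimate follows. The pointwise estimate follows from it for small $\eta_0$, because $|u|-d_y$ has bounded gradient and the measure is doubling.
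\end{proof}

\section{Non-collapsing of local covers at a small scale}

The goal of this section is the following statement.

\begin{proposition}\label{descent}
There are $\Lambda_0(N),c_0(N)>0$ with the following property. If $\Lambda\ge\Lambda_0$, $\rho\le1$ and $V(x,\rho)\ge\Lambda\delta\rho^{N-1}$, then $w(x,\Lambda^{1/2}\delta)\ge c_0$.
\end{proposition}

\subsection{Finding one non-collapsed ball}

The first lemma does not involve $K$.

\begin{lemma}\label{goodpoint}
Let $Y_i$ be the universal cover of a ball $B_1(x_i)$ in a non-collapsed $\RCD(-(N-1),N)$ space. Put $v_i=V(x_i,1)$ and suppose that $s_i/v_i\to0$. After passing to a subsequence, there are $y_i\in Y_i$ with
\[
d(y_i,\tilde x_i)\to0,\qquad s_i^{-N}\HN(B_{s_i}(y_i))\to\omega_N.
\]
\end{lemma}

\begin{proof}
Call a sequence of points and radii $(y_i,r_i)$, defined for infinitely many $i$, \emph{admissible} if
\[
d(y_i,\tilde x_i)+r_i\to0\qquad\text{and}\qquad\frac{\HN(B_{r_i}(y_i))}{s_ir_i^{N-1}}\to\infty.
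\]
By Bishop--Gromov, $(\tilde x_i,(s_i/v_i)^{1/2})$ is admissible. By Bishop's inequality, every admissible sequence satisfies
\begin{equation}\label{rs}
r_i/s_i\to\infty.
\end{equation}

Let $\mathcal L$ be the class of pointed limits of $(r_i^{-1}Y_i,y_i)$ along admissible sequences. By doubling, $\mathcal L$ is closed under rescaling and under change of base point. By a diagonal argument it is closed under pointed limits. So it contains all tangent cones of its members, and in particular some Euclidean space. Let $j$ be maximal with $\R^j\in\mathcal L$, and let $(y_i,r_i)$ be a corresponding admissible sequence. If $j=N$, the lemma follows from Theorem~\ref{facts}(1), \eqref{rs} and volume comparison.

Suppose that $j\le N-1$. Rescale the metrics and the numbers $s_i$ so that $r_i=1$. This does not change the volume quotient in the definition of admissibility. Let $u_i$ be asymptotically splitting maps to $\R^j$, based at $y_i$. The maximal function estimate gives sets $G_i\subset B_1(y_i)$ with $\HN(G_i)\ge\frac12\HN(B_1(y_i))$ such that
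\begin{equation}\label{maximal}
\sup_{z\in G_i}\ \sup_{0<t\le T}\fint_{B_t(z)}|Q_{u_i}-I|\to0\qquad\text{for each fixed }T.
\end{equation}
For $z\in G_i$ define
\[
h(z)=\sup\big\{d(z,z'):z'\in B_1(y_i),\ |u_i(z)-u_i(z')|\le\tfrac12d(z,z')\big\},
\]
and put $t(z)=\max\{h(z),s_i\}\le2$.

Choose finitely many disjoint balls $B_{t_l}(z_l)$, with $z_l\in G_i$ and $t_l=t(z_l)$, whose fivefold enlargements cover $G_i$. For $l\ne m$ we have $d(z_l,z_m)\ge t_l+t_m>h(z_l)$. Hence $|u_i(z_l)-u_i(z_m)|>(t_l+t_m)/2$. The balls $B_{t_l/2}(u_i(z_l))$ are therefore disjoint, and they lie in a ball of radius $C$ in $\R^j$. Since $j\le N-1$,
\[
\sum_lt_l^{N-1}\le C\sum_lt_l^j\le C.
\]
On the other hand, $\HN(B_1(y_i))\le C\sum_l\HN(B_{t_l}(z_l))$. So one of these balls, which we denote by $B_{\tau_i}(\zeta_i)$, satisfies
\[
\HN(B_{\tau_i}(\zeta_i))\ge c\,\tau_i^{N-1}\HN(B_1(y_i)).
\]
Thus $(\zeta_i,\tau_i)$, read in the original scale, is admissible. By \eqref{rs}, $\tau_i=h(\zeta_i)$ for large $i$.

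By \eqref{maximal} and Theorem~\ref{facts}(3), a subsequence of $(\tau_i^{-1}Y_i,\zeta_i)$ converges to some $\R^j\times Z\in\mathcal L$, and $\tau_i^{-1}(u_i-u_i(\zeta_i))$ converges to the projection. Since $\tau_i=h(\zeta_i)$, this projection is not an isometry. So $Z$ is not a point, and $\R^j\times Z$ has a Euclidean tangent cone of dimension greater than $j$. This contradicts the maximality of $j$.
\end{proof}

\subsection{Moving the center}

Fix $x\in X$ and let $\pi:Y\to B_1(x)$ be the universal cover. Fix $0<s\le1/100$ and a smooth function $\varphi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/2]$ and is supported in $[0,1)$. For $y\in B_{1/2}(x)$ with lift $\tilde y$, define
\[
\theta(y)=s^{-N}\HN(B_s(\tilde y)),\qquad g(y)=s^{-N}\int_Y\varphi\big(d(\tilde y,z)/s\big)\,dz.
\]
These do not depend on the lift. The function $g$ is locally Lipschitz, and $0\le g\le C$ by Bishop's inequality. By doubling,
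\begin{equation}\label{gtheta}
C^{-1}\theta(y)\le g(y')\le C\theta(y)\qquad\text{if }d(y,y')\le s.
\end{equation}

The gradient of $g$ is a priori only bounded by $C/s$. Its derivative along a harmonic function satisfies an estimate that does not involve $s$.

\begin{lemma}\label{derivative}
Let $r\ge s$ and $B_{10r}(y)\subset B_{1/2}(x)$. If $u$ is a Lipschitz harmonic function on $B_{10r}(y)$, then
\[
\int_{B_{4r}(y)}|\langle\nabla g,\nabla u\rangle|\le C\int_{B_{10r}(y)}|\Hess u|.
\]
\end{lemma}

\begin{proof}
We use the same letters for the lifts of $g$ and $u$ to $Y$. Let $q\in B_{4r}(y)$. For almost every $z'\in B_s(\tilde q)$, differentiation under the integral sign gives
\[
\langle\nabla g,\nabla u\rangle(z')=s^{-N-1}\int_Y\varphi'\big(d(z,z')/s\big)\langle\nabla d_z,\nabla u\rangle(z')\,dz.
\]
Testing $\Delta u=0$ with $\varphi(d_{z'}/s)$ gives
\[
0=s^{-N-1}\int_Y\varphi'\big(d(z,z')/s\big)\langle\nabla d_{z'},\nabla u\rangle(z)\,dz.
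\]
Add the two identities and apply Lemma~\ref{segment}. Since $\HN(B_{2s}(\tilde q))\le Cs^N$, we obtain
\[
\int_{B_s(\tilde q)}|\langle\nabla g,\nabla u\rangle|\le C\int_{B_{4s}(\tilde q)}|\Hess u|.
\]
By Lemma~\ref{covering} and doubling,
\[
\int_{B_{s/3}(q)}|\langle\nabla g,\nabla u\rangle|\le C\int_{B_{4s}(q)}|\Hess u|.
\]
Now sum over a maximal $s/3$-separated set of points $q$ in $B_{4r}(y)$. The balls $B_{4s}(q)$ have bounded overlap, and the lemma follows.
\end{proof}

\begin{lemma}\label{transfer}
There is $\eta_1(N)>0$ with the following property. Suppose that $R=2^Js$ for an integer $J\ge0$, that $\delta/s+R\le\eta_1$, and that $d(x,y)\le R$. Then
\[
\theta(x)\ge c\,\theta(y)-C\Big((\delta/s)^{1/8}+R^{1/8}+\frac{d(x,y)}R\Big).
\]
\end{lemma}

\begin{proof}
For $q\in\{x,y\}$ and $f\in\{1,g\}$ put
\[
I_f(q,r)=r^{-k}\int_Xf\,\varphi(d_q/r),\qquad A(q,r)=\frac{I_g(q,r)}{I_1(q,r)}.
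\]
Thus $A(q,r)$ is a weighted average of $g$ on $B_r(q)$. By doubling, $I_1(q,r)$ is comparable to $r^{-k}\HN(B_{10r}(q))$. Let $e(r)=(\delta/r+r)^{1/8}$. We claim that
\begin{equation}\label{dyadic}
|I_f(q,r)-I_f(q,r/2)|\le Ce(r)I_1(q,r)\qquad\text{for }s\le r\le R.
\end{equation}

Let $u:B_{10r}(q)\to\R^k$ be given by Lemma~\ref{split}. Put $\psi(\zeta)=\varphi(|\zeta|)$, a smooth function on $\R^k$. For $t\in[r/2,r]$ define
\[
F(t)=t^{-k}\int_{B_{4r}(q)}f\,\psi(u/t).
\]
The integral bound for $|u|-d_q$ gives $|F(t)-I_f(q,t)|\le Ce(r)I_1(q,r)$. The pointwise bound shows that $\psi(u/t)$ vanishes on $B_{4r}(q)\setminus B_{2r}(q)$. With $\Psi(\zeta)=k\psi(\zeta)+\zeta\cdot\nabla\psi(\zeta)$, we have
\[
tF'(t)=-t^{-k}\int_{B_{4r}(q)}f\,\Psi(u/t).
\]
The vector field $W=\psi(u/t)\sum_au^a\nabla u^a$ has compact support in $B_{4r}(q)$. Since $u$ is harmonic,
\[
\operatorname{div}W=\psi(u/t)\operatorname{tr}Q_u+\sum_{a,b}\frac{u^a}t\,(\partial_b\psi)(u/t)\,Q_u^{ab}.
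\]
Hence $|\operatorname{div}W-\Psi(u/t)|\le C|Q_u-I|$. Integration by parts gives
\[
|tF'(t)|\le Cr^{-k}\int_{B_{4r}(q)}\Big(|Q_u-I|+r\sum_a|\langle\nabla f,\nabla u^a\rangle|\Big).
\]
By Lemmas~\ref{derivative} and~\ref{split}, the right side is at most $Ce(r)I_1(q,r)$. Integrating in $t$ proves \eqref{dyadic}.

For small $\eta_1$, \eqref{dyadic} and $0\le g\le C$ imply $|A(q,r)-A(q,r/2)|\le Ce(r)$. Summing over $r=2s,4s,\dots,R$ gives
\[
|A(q,R)-A(q,s)|\le C\big((\delta/s)^{1/8}+R^{1/8}\big).
\]
Since $\varphi$ is Lipschitz and the measure is doubling, $|A(x,R)-A(y,R)|\le Cd(x,y)/R$. Finally, $A(q,s)$ is comparable to $\theta(q)$ by \eqref{gtheta}. These three facts prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{descent}]
Multiplying the distances in $X$ and $K$ by $1/\rho\ge1$ preserves the hypotheses and the conclusion. So we may assume $\rho=1$. Suppose that the proposition fails. Then there are $X_i,K_i,\delta_i,x_i$ and $\Lambda_i\to\infty$ such that
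\[
v_i:=V(x_i,1)\ge\Lambda_i\delta_i,\qquad w(x_i,s_i)\to0,\qquad\text{where }s_i=\Lambda_i^{1/2}\delta_i.
\]
We have $\delta_i/s_i\to0$ and $s_i/v_i\to0$. Since $v_i\le C$, also $s_i\to0$.

Let $\theta_i$ be the function $\theta$ for $X_i$, $x_i$ and $s_i$. Along a subsequence, Lemma~\ref{goodpoint} gives $y_i\in X_i$ with $d(x_i,y_i)\to0$ and $\theta_i(y_i)\to\omega_N$. Choose $R_i=2^{J_i}s_i\to0$ with $d(x_i,y_i)/R_i\to0$. By Lemma~\ref{transfer}, $\liminf\theta_i(x_i)>0$. But $w(x_i,s_i)\ge c\,\theta_i(x_i)$ by \eqref{mono} and doubling. This is a contradiction.
\end{proof}

\section{Proof of Theorem A: from a small scale to a definite scale}

We first show that a lower bound for the covering volume improves itself.

\begin{proposition}\label{ascent}
Let non-collapsed $\RCD(-\epsilon_i,N)$ spaces $(X_i,x_i)$, $\epsilon_i\to0$, converge to $(\R^k,0)$. Suppose that $w_{X_i}(1)\ge c_0>0$ for all $i$. Then $\liminf w(x_i,t_i)\ge1$ for every sequence $t_i\in[1,2]$.
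\end{proposition}

\begin{proof}
We may pass to subsequences freely. Let $u_i$ be as in Theorem~\ref{facts}(2).

\medskip
\emph{Step 1. For fixed $T$ and large $i$, the map $u_i$ is a topological submersion at every point of $B_T(x_i)$.}

Suppose that it fails to be one at $y_i\in B_T(x_i)$. Choose $\tau_i\to0$ so slowly that $(\tau_i^{-1}X_i,y_i)\to(\R^k,0)$, and that the maps $\tau_i^{-1}(u_i-u_i(y_i))$ are asymptotically splitting and converge to the identity. Let $Y_i$ be the universal cover of $B_1(y_i)$, and let $\tilde u_i$ be the lifts of these rescaled maps.

By Lemma~\ref{limitcover}, $(\tau_i^{-1}Y_i,\tilde y_i)$ converges to $\R^{k+j}\times Z_0$ with $Z_0$ compact. Since $w(y_i,1)\ge c_0$, Bishop--Gromov and volume convergence show that the limit has Euclidean volume growth. Hence $k+j=N$, and the limit is $\R^N$.

Let $\hat u_i$ be asymptotically splitting maps on $\tau_i^{-1}Y_i$ that converge to the identity of $\R^N=\R^k\times\R^{N-k}$. For $a\le k$, the harmonic functions $\tilde u_i^a-\hat u_i^a$ tend to zero locally uniformly, and so do their gradients. Thus the maps $(\tilde u_i,\hat u_i^{k+1},\dots,\hat u_i^N)$ are asymptotically splitting. By Theorem~\ref{facts}(4) they are charts near $\tilde y_i$. Since covering maps are local homeomorphisms, this contradicts the choice of $y_i$.

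\medskip
\emph{Step 2. A cover of a large neighborhood.}

Choose $L_i\to\infty$ so slowly that $u_i$ is a topological submersion on $B_{2L_i}(x_i)$ and $|u_i|-d_{x_i}\to0$ uniformly on that ball. For $0<t\le L_i$ set
\[
U_i(t)=\{y\in B_{2L_i}(x_i):|u_i(y)|<t\},\qquad U_i=U_i(L_i).
\]
The map $u_i:U_i\to B_{L_i}(0)$ is proper. By Theorem~\ref{sieb} it is a fiber bundle, and the bundle is trivial because the base is a ball. Hence each inclusion $U_i(t)\subset U_i$ is a homotopy equivalence. These sets are connected, since
\begin{equation}\label{sandwich}
B_{1/3}(x_i)\subset U_i(1/2)\subset B_1(x_i)\subset U_i.
\end{equation}

Let $\widetilde U_i$ be the universal cover of $U_i$, with deck group $\Gamma_i$. The preimage $\widetilde U_i(t)$ of $U_i(t)$ is connected and simply connected for every $t$. By Lemma~\ref{limitcover},
\[
(\widetilde U_i,\tilde x_i)\to\R^k\times Z,\qquad Z=\R^j\times Z_0,\qquad\Gamma_i\tilde x_i\to\{0\}\times Z,
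\]
with $Z_0$ compact and homogeneous.

By \eqref{sandwich}, the map $\pi_1(U_i(1/2))\to\pi_1(B_1(x_i))$ is injective. So each component of the preimage of $U_i(1/2)$ in the universal cover of $B_1(x_i)$ is a copy of $\widetilde U_i(1/2)$. Paths of length less than $1/3$ from $x_i$ stay in $U_i(1/2)$. It follows that
\begin{equation}\label{noncoll}
\HN\big(B^{\widetilde U_i}_{1/3}(\tilde x_i)\big)=V(x_i,1)\ge c_0\omega_N3^{-N}.
\end{equation}

\medskip
\emph{Step 3. The space $Z$ is contractible.}

Fix $t\in(0,1)$. Form a graph with vertex set $\Gamma_i\tilde x_i$ by joining any two vertices at distance at most $t$ with an edge whose length is that distance. Attach a round hemisphere along every simple cycle of length at most $4t$, and call the resulting length space $P_i(t)$. It is a locally finite complex, and the hemispheres do not shorten distances in the graph.

The orbits converge to the convex subset $\{0\}\times Z$ of the limit. So two orbit points at bounded distance $D$ are joined by a chain of orbit points with steps at most $t/100$ and total length at most $D+o(1)$ as $i\to\infty$. By $\Gamma_i$-invariance this holds uniformly over the orbit. This has two consequences. First, the graph metric differs by $o(1)$ from the metric of the orbit on bounded sets. Second, for large $i$, every edge is homotopic in $P_i(t)$, with fixed endpoints, to an edge path with steps at most $t/100$.

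For large $i$ we also have
\[
\overline B_{t/100}(x_i)\subset U_i(t/20)\subset B_{t/10}(x_i).
\]
Thus every point of the connected set $\widetilde U_i(t/20)$ is within $t/10$ of the orbit, and $P_i(t)$ is connected. It is a proper geodesic space, on which $\Gamma_i$ acts as a discrete group of isometries with $\diam(P_i(t)/\Gamma_i)\le10t$.

We claim that $P_i(t)$ is simply connected for large $i$. It suffices to contract an edge loop with steps at most $t/100$. Join its consecutive vertices by geodesics in $\widetilde U_i$. The resulting loop lies in $\widetilde U_i(t/20)$, where it bounds a disk. Triangulate the disk so finely that the image of each triangle has diameter less than $t/10$, including the original vertices among the boundary vertices. Assign to each vertex an orbit point within $t/10$ of its image. For a boundary vertex, use the last original vertex at or before it along the loop. Adjacent vertices receive orbit points at distance at most $3t/10$. Each triangle therefore gives an edge loop of length less than $t$, which is null-homotopic in $P_i(t)$. This proves the claim.

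Now let $t$ tend to zero slowly with $i$. The spaces $P_i(t)$ are simply connected and converge to $Z$, which has finite dimension. By Theorem~\ref{zamora}, $Z$ is contractible.

\medskip
\emph{Step 4. Conclusion.}

The space $Z_0$ is a closed manifold by the theorem of Montgomery and Zippin, and it is contractible by Step 3. Hence it is a point, and $\widetilde U_i\to\R^{k+j}$. By \eqref{noncoll} and volume convergence, $k+j=N$, and the volumes of balls about $\tilde x_i$ in $\widetilde U_i$ converge to the Euclidean ones. Since $B_2(x_i)\subset U_i$, the proposition follows from \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $c_0$ and $\Lambda_0$ be as in Proposition~\ref{descent}, with $c_0\le1/2$. We claim that there is $\sigma=\sigma(N)\in(0,1)$ such that, for all $X$ and $K$ with $d_{GH}(X,K)<\delta$,
\begin{equation}\label{step}
\delta/\sigma\le r\le\sigma\ \text{ and }\ w_X(r)\ge c_0\quad\Longrightarrow\quad w_X(t)\ge\tfrac12\ \text{ for }t\in[r,2r].
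\end{equation}
Otherwise there are counterexamples with $\sigma_i\to0$ and with a fixed $k$. Since $r_i\to0$ and $\delta_i/r_i\to0$, the spaces $r_i^{-1}X_i$ converge to $\R^k$ for any choice of base points. This contradicts Proposition~\ref{ascent}.

Suppose that \eqref{hyp} holds with constant $\Lambda$, and put $s=\Lambda^{1/2}\delta$. Bishop's inequality gives $\Lambda\delta\le C$, so $s\le C\Lambda^{-1/2}$. Fix $\Lambda=\Lambda(N)\ge\Lambda_0$ so large that $\delta/\sigma\le s\le\sigma$. By Proposition~\ref{descent}, $w_X(s)\ge c_0$. Applying \eqref{step} with $r=s,2s,4s,\dots$ gives $w_X(\sigma)\ge1/2$. The theorem follows with $\rho_0=\sigma$ and $v_0=\frac12\omega_N(\sigma/3)^N$.
\end{proof}

\section{Proof of Theorem B: fibrations and infranilmanifolds}

\begin{proof}[Proof of Theorem B]
(1) By Theorem A, $X$ has $(\rho_0,v_0)$-bounded covering geometry. Theorem~\ref{WB}, applied with these constants, gives the bundle whenever $\delta$ is smaller than a constant $\delta(N,K)$. By Bishop's inequality, \eqref{hyp} implies this smallness if $C=C(N,K)$ is large.

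(2) By Theorem A, \eqref{mono} and Bishop--Gromov, $w_X(r)\ge c$ for all $r\le\rho_0$. So there is $v_1(N)>0$ such that $\lambda X$ has $(\rho_0,v_1)$-bounded covering geometry for every $\lambda\ge1$. Fix $\epsilon_1(N)<\epsilon(N,v_1,\rho_0)$ with $\Phi(\epsilon_1\,|\,N,v_1,\rho_0)\le1$ in Theorem~\ref{smoothfib}. If $C(N)$ is large, then $\lambda=\epsilon_1/\delta\ge1$, and that theorem applies to $\lambda X$ and $\lambda K$. In the original metrics, the resulting bundle map is a $\delta/\epsilon_1$-GHA.

(3) Let $K$ be a point and $\delta=\diam X$. Suppose that $\HN(B_1(\tilde p))\ge\Lambda\delta$. If $\Lambda=\Lambda(N)$ is large, Bishop's inequality gives $\delta<\rho_0$. Thus $B_{\rho_0}(x)=B_1(x)=X$ for every $x$. Each $x$ has a lift within $\delta$ of $\tilde p$, so $V(x,1)\ge c\Lambda\delta$ by Bishop--Gromov. For large $\Lambda$, Theorem A shows that all unit balls in $\widetilde X$ have volume at least $v_0(N)$. Increasing $\Lambda$ again, we have $\delta\le\epsilon(N,v_0)$, and Theorem~\ref{WA} applies.
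\end{proof}

\section{Proof of Theorem C: examples at the threshold}

Let $K=\R^k/2\Z^k$, and let $T_a$ be the flat torus $(\R/a\Z)^{N-k-1}$.

\subsection{Examples for every base dimension}

Take $a=\delta/(2N)$ and $X=K\times[0,a]\times T_a$. This is a non-collapsed $\RCD(0,N)$ space with $d_{GH}(X,K)<\delta$. Applying \eqref{mono} to its universal cover $\R^{N-1}\times[0,a]$ gives $V(x,\rho)\ge c\delta\rho^{N-1}$ for $\rho\in[\delta,1]$. The manifold $X$ has nonempty boundary, whereas a bundle over $K$ with infranilmanifold fibers is a closed manifold.

\subsection{Smooth examples}

Let $k\ge3$. We use Anderson's surgery with the Schwarzschild metric \cite{An}, and keep track of the sizes. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. For small $a>0$ consider
\[
F\,d\tau^2+F^{-1}dr^2+r^2g_{S^{k-1}},\qquad F(r)=1-\chi(r)(a/r)^{k-2},
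\]
where $r\ge a$, $\tau\in\R/\ell\Z$ and $\ell=4\pi a/(k-2)$. Since $\ell=4\pi/F'(a)$, this is a smooth metric on $\R^2\times S^{k-1}$.

For $r\le1/8$ it is the Ricci-flat Riemannian Schwarzschild metric. For $r\ge1/4$ it is the flat product of $\R^k\setminus B_{1/4}(0)$ and $\R/\ell\Z$. In between, it is $Ca^{k-2}$-close to the flat product metric in $C^2$. Glue the region $r\le1/2$ to $(K\setminus B_{1/2}(0))\times\R/\ell\Z$. We obtain a closed $(k+1)$-manifold $M_a$ with $|\mathrm{Ric}|\le Ca^{k-2}$. Set $X=M_a\times T_a$.

Since $k\ge3$, van Kampen's theorem gives $\pi_1(M_a)=\Z^k$, so $\pi_1(X)=\Z^{N-1}$. If $X$ were a bundle over $K$ with infranilmanifold fibers, it would be a closed aspherical $N$-manifold. Its fundamental group would then have cohomological dimension $N$, which is false.

Let $p:M_a\to K$ forget $\tau$, with $r$ used as the Euclidean radial coordinate. Its image is $K\setminus B_a(0)$, and it is $1$-Lipschitz because $F\le1$. Every point is within $Ca$ of the region $r\ge2a$, and the $\tau$-circles have length at most $Ca$. To join two points of that region, take a shortest segment between their projections. Replace the part inside $B_{2a}(0)$ by an arc on its boundary, and lift the path with $\tau$ constant. On $r\ge2a$ we have $F\ge1/2$ and $F^{-1/2}\le1+C(a/r)^{k-2}$. Hence, for all $y,y'\in M_a$,
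\begin{equation}\label{coarse}
d(y,y')\le C\big(d_K(py,py')+a\big),
\end{equation}
and
\[
0\le d(y,y')-d_K(py,py')\le Ca+C\int_{2a}^1(a/t)^{k-2}\,dt.
\]
Therefore $d_{GH}(X,K)<\delta$ if $a$ is determined by
\[
\delta=C_1a\quad(k\ge4),\qquad\delta=C_1a|\log a|\quad(k=3),
\]
where $C_1=C_1(N)$ is large.

The factors $F$ and $F^{-1}$ cancel in the volume form. So $p$ pushes the volume of $M_a$ forward to $\ell$ times Lebesgue measure on $K\setminus B_a(0)$. By \eqref{coarse}, every ball of radius $t\in[Ca,1]$ in $M_a$ has volume at least $cat^k$. Applying \eqref{mono} to the cover $M_a\times\R^{N-k-1}$, we get
\[
V(x,\rho)\ge ca\rho^{N-1}\qquad\text{for }\rho\in[\delta,1].
\]
Finally, $a\ge c\delta$ if $k\ge4$, and $a\ge c\delta/|\log\delta|$ if $k=3$. This proves Theorem C. \qed

\begin{thebibliography}{HHWZ}

\bibitem[AH]{AH} L. Ambrosio and S. Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).

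\bibitem[An]{An} M. Anderson, \emph{Hausdorff perturbations of Ricci-flat manifolds and the splitting theorem}, Duke Math. J. 68 (1992).

\bibitem[ABS]{ABS} G. Antonelli, E. Bru\`e and D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, Anal. Geom. Metr. Spaces 7 (2019).

\bibitem[BNS]{BNS} E. Bru\`e, A. Naber and D. Semola, \emph{Boundary regularity and stability for spaces with Ricci bounded below}, Invent. Math. 228 (2022).

\bibitem[CC]{CC} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[CFG]{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992).

\bibitem[CJN]{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of Math. 193 (2021).

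\bibitem[CN]{CN} T. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

\bibitem[De]{De} Q. Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to nonbranching}, Geom. Topol. 29 (2025).

\bibitem[DG]{DG} G. De Philippis and N. Gigli, \emph{Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem[Fu]{Fu} K. Fukaya, \emph{Collapsing Riemannian manifolds to ones of lower dimensions}, J. Differential Geom. 25 (1987).

\bibitem[Gi1]{Gi1} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem[Gi2]{Gi2} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).

\bibitem[GT]{GT} N. Gigli and L. Tamanini, \emph{Second order differentiation formula on $\RCD^*(K,N)$ spaces}, J. Eur. Math. Soc. 23 (2021).

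\bibitem[Gr]{Gr} M. Gromov, \emph{Almost flat manifolds}, J. Differential Geom. 13 (1978).

\bibitem[HP]{HP} S. Honda and Y. Peng, \emph{A note on the topological stability theorem from RCD spaces to Riemannian manifolds}, arXiv:2202.06500.

\bibitem[Hu]{Hu} H. Huang, \emph{Fibrations, and stability for compact group actions on manifolds with local bounded Ricci covering geometry}, Front. Math. China 15 (2020).

\bibitem[HHWZ]{HHWZ} H. Huang, X.-T. Huang, J. Wang and X. Zhu, \emph{Fibrations, the first Betti number, and almost nonnegative Ricci curvature}, arXiv:2605.24380.

\bibitem[HKRX]{HKRX} H. Huang, L. Kong, X. Rong and S. Xu, \emph{Collapsed manifolds with Ricci bounded covering geometry}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Ji]{Ji} R. Jiang, \emph{Cheeger-harmonic functions in metric measure spaces revisited}, J. Funct. Anal. 266 (2014).

\bibitem[KM]{KM} V. Kapovitch and A. Mondino, \emph{On the topology and the boundary of $N$-dimensional $\RCD(K,N)$ spaces}, Geom. Topol. 25 (2021).

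\bibitem[KW]{KW} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem[MN]{MN} A. Mondino and A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).

\bibitem[NZ]{NZ} A. Naber and R. Zhang, \emph{Topology and $\varepsilon$-regularity theorems on collapsed manifolds with Ricci curvature bounds}, Geom. Topol. 20 (2016).

\bibitem[Ro]{Ro} X. Rong, \emph{Collapsed manifolds with local Ricci bounded covering geometry}, arXiv preprint, 2022.

\bibitem[Ru]{Ru} E. Ruh, \emph{Almost flat manifolds}, J. Differential Geom. 17 (1982).

\bibitem[Si]{Si} L. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. 47 (1972).

\bibitem[W0]{W0} J. Wang, \emph{$\RCD^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. 806 (2024).

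\bibitem[W1]{W1} J. Wang, \emph{Non-collapsed RCD spaces with locally bounded covering geometry}, arXiv preprint, December 2024.

\bibitem[W2]{W2} J. Wang, \emph{Fibrations and nilpotent collapsing structure}, arXiv:2611.23726.

\bibitem[Za]{Za} S. Zamora, \emph{Limits of almost homogeneous spaces and their fundamental groups}, arXiv:2007.01985.

\bibitem[ZZ]{ZZ} S. Zamora and X. Zhu, \emph{Topological rigidity of small $\RCD(K,N)$ spaces with maximal rank}, arXiv:2406.10189.

\end{thebibliography}

\end{document}
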